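# A short proof of the Feng–Lu theorem on Hamilton–Jacobi–Bellman equations in spectral Barron spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Lu proved that the stationary Hamilton–Jacobi–Bellman equation with spectral Barron coefficients and a large discount has a solution that is a locally uniform limit of spectral Barron functions of bounded norm. We give a self-contained half-page proof, using one application of the contraction principle. It needs less regularity and a smaller discount, and it gives convergence in the Barron norm. In a separate section we show that the solution is a spectral Barron function for every positive discount.

## 1. Introduction

For $s\ge0$, the spectral Barron space $\mathcal B^s$ consists of the real functions $h(x)=\int_{\mathbb R^d}\hat h(\xi)e^{ix\cdot\xi}\,d\xi$ with

$$\|h\|_s=\int_{\mathbb R^d}(1+|\xi|)^s|\hat h(\xi)|\,d\xi<\infty .$$

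As in [6], the norm of a vector or matrix is the sum of the norms of its entries.

Let $f,g,\ell$ be functions on $\mathbb R^d$ with values in $\mathbb R^d$, $\mathbb R^{d\times m}$ and $\mathbb R$. Let $R$ be a symmetric positive definite $m\times m$ matrix, and let $\gamma>0$. The equation is

$$-\gamma V+\Delta V+\min_{u\in\mathbb R^m}\big\{(f+gu)\cdot\nabla V+\ell+u^TRu\big\}=0\quad\text{on }\mathbb R^d. \tag{1}$$

Following [6], an *optimal solution* is a pair $(\bar u,\bar V)$ such that $\bar V\in C^2$ solves (1) and $\bar u(x)$ attains the minimum at every $x$.

**Theorem (Feng–Lu [6, Theorem 1]).** *Let $s\ge2$ and $f,g,\ell\in\mathcal B^s$, with $g\ne0$ and $\ell\ge0$. There is a constant $C(f,g,\ell,R)$ such that, for $\gamma\ge C(f,g,\ell,R)$, there exist an optimal solution $(\bar u,\bar V)$ and sequences $u^{(i)}\in\mathcal B^s$, $V^{(i)}\in\mathcal B^{s+1}$ with $u^{(i)}\to\bar u$ in $C^1_{\rm loc}$ and $V^{(i)}\to\bar V$ in $C^2_{\rm loc}$.*

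Feng and Lu also bound the Barron norms of these sequences and deduce an $n^{-1/2}$ approximation rate for two-layer networks with $n$ neurons.

### Previous work

The only earlier proof of this theorem known to me is the original one, by policy iteration. It has four parts:

1. The linear equations are solved using the Kolmogorov–Riesz theorem, the maximum principle and the Fredholm alternative.
2. Monotonicity of the iterates is proved using stochastic differential equations and Itô's formula.
3. Their norms are bounded using Neumann series and a scalar recursion.
4. The limit is obtained by Arzelà–Ascoli and diagonal arguments.

Fixed-point methods in Fourier–$L^1$ algebras are well established for other equations. Ambrose [2] uses them for time-dependent mean field games. Choulli, Lu and Takase [5, §3.3] use a contraction for the periodic equation $\lambda u-u''=qu^k+f$. Ji and Wang [7] treat finite-horizon HJB equations with variable diffusion, for $s>2$ and short horizons, by a parametrix and a gradient iteration. The iteration (2) below is the stationary analogue of theirs.

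### What is new

Put

$$A=\tfrac14\,gR^{-1}g^T,\qquad H(p)=\ell+f\cdot p-p^TAp,\qquad U(p)=-\tfrac12R^{-1}g^Tp .$$

**Theorem 1.** *Let $s\ge0$ and $f,g,\ell\in\mathcal B^s$, with $g\neq0$. Suppose that*

$$2\sqrt\gamma>M:=\|f\|_s+2\sqrt{\|A\|_s\|\ell\|_s}.$$

*Then (1) has an optimal solution $(\bar u,\bar V)\in\mathcal B^s\times\mathcal B^{s+2}$. The sequences*

$$V^{(0)}=0,\qquad V^{(i+1)}=(\gamma-\Delta)^{-1}H(\nabla V^{(i)}),\qquad u^{(i)}=U(\nabla V^{(i)}) \tag{2}$$

*converge to it geometrically in the norm of $\mathcal B^s\times\mathcal B^{s+2}$.*

The main contribution is the proof in Section 2, which gives the whole Feng–Lu theorem and uses none of the four parts above. Only the constant-coefficient operator $\gamma-\Delta$ is inverted, and the gradient of its inverse has norm $O(\gamma^{-1/2})$. The same contraction therefore supplies existence, bounds and convergence.

The later sections are not needed for that proof. Section 3 recovers the explicit constants and the network rate of [6]. Section 4 addresses small discounts, which [6] leaves open.

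## 2. Proof of Theorem 1 and of the Feng–Lu theorem

**Two estimates.** The space $\mathcal B^s$ is complete, since the Fourier transform identifies it with a closed real subspace of a weighted $L^1$ space. From $\widehat{hk}=\hat h*\hat k$ and $1+|\xi+\zeta|\le(1+|\xi|)(1+|\zeta|)$ we get

$$\|hk\|_s\le\|h\|_s\|k\|_s. \tag{3}$$

For a vector field $p$, write $[p]_s=\max_j\|p_j\|_s$. The operator $G=(\gamma-\Delta)^{-1}$ divides $\hat h$ by $\gamma+|\xi|^2$, so it is bounded from $\mathcal B^s$ to $\mathcal B^{s+2}$. Since $\gamma+|\xi|^2\ge2\sqrt\gamma\,|\xi_j|$,

$$[\nabla Gh]_s\le\frac{\|h\|_s}{2\sqrt\gamma}. \tag{4}$$

**The equation.** Completing the square gives

$$(f+gu)\cdot p+\ell+u^TRu=H(p)+(u-U(p))^TR\,(u-U(p)).$$

So (1) reads $(\gamma-\Delta)V=H(\nabla V)$, and the minimizer is $U(\nabla V)$.

**The contraction.** If $[p]_s,[q]_s\le r$, then (3) gives

$$
\begin{aligned}
\|H(p)\|_s&\le\|\ell\|_s+\|f\|_s\,r+\|A\|_s\,r^2,\\
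\|H(p)-H(q)\|_s&\le\big(\|f\|_s+2\|A\|_s\,r\big)\,[p-q]_s .
\end{aligned}\tag{5}
$$

As $g\ne0$, we have $A\ne0$. Take $r=\sqrt{\|\ell\|_s/\|A\|_s}$. The right sides of (5) become $Mr$ and $M[p-q]_s$. By (4), the map

$$p\longmapsto\nabla GH(p)$$

sends the ball $\{[p]_s\le r\}$ into itself and is a contraction there, with ratio $\theta=M/(2\sqrt\gamma)<1$. Its iterates starting from $0$ are the fields $\nabla V^{(i)}$. Hence it has a fixed point $\bar p$, and $[\nabla V^{(i)}-\bar p]_s\le\theta^ir$.

Set $\bar V=GH(\bar p)\in\mathcal B^{s+2}$ and $\bar u=U(\bar p)\in\mathcal B^s$. Then $\nabla\bar V=\bar p$, so $(\gamma-\Delta)\bar V=H(\nabla\bar V)$. By (3), (5) and the boundedness of $G$,

$$\|V^{(i+1)}-\bar V\|_{s+2}+\|u^{(i)}-\bar u\|_s=O(\theta^i).$$

Finally, differentiation under the Fourier integral shows that the derivatives of $h\in\mathcal B^t$ of order at most $t$ are continuous and bounded by $\|h\|_t$. So $\bar V\in C^2$, and Theorem 1 is proved. It also follows that $V^{(i)}\to\bar V$ in $C^2$ and, for $s\ge1$, that $u^{(i)}\to\bar u$ in $C^1$, uniformly on $\mathbb R^d$. This gives the Feng–Lu theorem with $C(f,g,\ell,R)=1+M^2/4$. ∎

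## 3. The related results of Feng and Lu

### The threshold and the norm bounds

Put $C_1=\max_{i,j}R_{ij}$ and $C_2=\frac12\sum_i\max_j|(R^{-1})_{ij}|$, and let

$$a=(C_1C_2^2+C_2)\|g\|_s^2,\qquad \kappa=2(\sqrt{1+\gamma}-1).$$

The explicit hypothesis in [6, Proposition 3.9] is $\kappa\ge\|f\|_s+2\sqrt{a\|\ell\|_s}$. It implies ours, because $\kappa<2\sqrt\gamma$ and

$$\|A\|_s\le\tfrac14\max_{i,j}|(R^{-1})_{ij}|\,\|g\|_s^2\le a/2 .$$

Under that hypothesis, let $y\ge0$ be the smaller root of $\kappa y=\|\ell\|_s+\|f\|_sy+ay^2$. The bounds in [6] are

$$\|V^{(i)}\|_{s+1}\le y,\qquad\|u^{(i)}\|_s\le C_2\|g\|_s\,y .$$

Our sequences obey the same bounds. Indeed, $\gamma+t^2-\kappa(1+t)=(t-\kappa/2)^2\ge0$, so $\kappa\|Gh\|_{s+1}\le\|h\|_s$. The first bound follows by induction from (5) with $r=y$. The second then follows from (3).

### Network approximation

We use the Maurey–Barron sampling argument [3]. Let $0\neq h\in\mathcal B^k$ be scalar or vector valued, with $k\in\{1,2\}$, and let $K$ be a compact domain. Draw $(j,\xi)$ with density $(1+|\xi|)^k|\hat h_j(\xi)|/\|h\|_k$, and put

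$$Z(x)=\|h\|_k\,(1+|\xi|)^{-k}\cos\big(\xi\cdot x+\arg\hat h_j(\xi)\big)\,e_j .$$

Then $\mathbb EZ=h$. Also $\|Z\|_{H^k(K)}^2\le|K|\,\|h\|_k^2$, since $\sum_{i=0}^k|\xi|^{2i}\le(1+|\xi|)^{2k}$. The average of $n$ independent copies of $Z$ therefore has mean square error at most $|K|\,\|h\|_k^2/n$.

For $s\ge1$, we obtain cosine networks $u_n,V_n$ with $n$ neurons such that

$$\|u_n-\bar u\|_{H^1(K)}\le\sqrt{|K|/n}\;\|\bar u\|_1,\qquad\|V_n-\bar V\|_{H^2(K)}\le\sqrt{|K|/n}\;\|\bar V\|_2 .$$

Norm convergence gives $\|\bar u\|_1\le\sup_i\|u^{(i)}\|_1$ and $\|\bar V\|_2\le\sup_i\|V^{(i)}\|_2$. This yields [6, Theorem 2].

### Policy iteration

The Feng–Lu theorem does not prescribe the sequences, but our estimates also cover policy iteration started from the zero control. Assume the hypothesis of Theorem 1, take $r$ as in Section 2, and put $p_0=0$. The gradient $p_{i+1}=p_i+\delta_i$ of the value of the control $U(p_i)$ is determined by the linear equation

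$$p_{i+1}=\nabla G\big(H(p_i)+(f-2Ap_i)\cdot\delta_i\big).$$

Equivalently,

$$\delta_i=\nabla G\big((f-2Ap_i)\cdot\delta_i+z_i\big),\qquad z_0=\ell,\quad z_i=-\delta_{i-1}^TA\delta_{i-1}.$$

Suppose that $[\delta_j]_s\le2^{-j-1}r$ for all $j<i$. Then $\|z_i\|_s\le4^{-i}\|A\|_sr^2$ and $\|f-2Ap_i\|_s\le M-2^{1-i}\|A\|_sr$. By (4), a Neumann series gives a unique $\delta_i$, and $[\delta_i]_s\le2^{-i-1}r$. So $p_i$ converges to a fixed point of $\nabla GH$ in the ball, which must be $\bar p$. The controls and values converge in $\mathcal B^s\times\mathcal B^{s+2}$.

## 4. A supplement: every positive discount

**Theorem 2.** *Let $s\ge0$ and $f,g,\ell\in\mathcal B^s$. For every $\gamma>0$, equation (1) has an optimal solution in $\mathcal B^s\times\mathcal B^{s+2}$.*

Thus the conclusion of the Feng–Lu theorem, with constant sequences, holds for all $\gamma>0$, and so does the $n^{-1/2}$ rate. This result is qualitative: unlike Theorem 1, it gives no dimension-free bound on the norm of the solution.

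We first find a bounded solution and then repeat the contraction argument in a norm adapted to it. Let $C_0\supset\mathcal B^0$ denote the continuous functions vanishing at infinity. We write $[p]_\infty=\max_j\|p_j\|_\infty$ and, for a norm $N$, $[p]_N=\max_jN(p_j)$.

The following lemma combines the idea of Newman's proof of Wiener's lemma [8] with the standard renorming of a Banach algebra by a bounded semigroup [4].

**Lemma.** *Let $v\in(\mathcal B^0)^d$ and $b>[v]_\infty$. There is an equivalent norm $N$ on $\mathcal B^0$, submultiplicative and translation invariant, such that $\|\cdot\|_\infty\le N\le\|\cdot\|_0$ and $[v]_N\le b$.*

*Proof.* Let $\varepsilon=(b-[v]_\infty)/3$. By truncating $\hat v_j$, write $v_j=(b-\varepsilon)\psi_j+w_j$, where $\|w_j\|_0\le\varepsilon$ and $\psi_j$ is real with a bounded, compactly supported Fourier transform. Then

$$\|\psi_j\|_\infty\le\tau:=\frac{b-2\varepsilon}{b-\varepsilon}<1.$$

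A product of $k\ge1$ translates of the $\psi_j$ has $L^2$ norm $O(\tau^k)$ and Fourier support in a ball of radius $O(k)$. By Cauchy–Schwarz and Plancherel, its $\mathcal B^0$ norm is $O(k^{d/2}\tau^k)=O(1)$, uniformly in the translations.

Hence the multiplicative semigroup $S$ generated by these translates and the unit ball of $\mathcal B^0$ is bounded in $\mathcal B^0$. It is translation invariant, and its elements have supremum norm at most $1$. Define, using finite sums,

$$N(h)=\inf\Big\{\sum|c_i| : h=\sum c_i\sigma_i,\ c_i\in\mathbb R,\ \sigma_i\in S\Big\}.$$

The properties of $S$ give the stated properties of $N$, and $N(v_j)\le(b-\varepsilon)+\varepsilon=b$. ∎

We also need two elementary facts.

**(a)** Let $\eta_t$ be the heat kernel. The operator $(\lambda-\Delta)^{-1}$ is convolution with $E_\lambda=\int_0^\infty e^{-\lambda t}\eta_t\,dt\in L^1$. Since $\|\partial_j\eta_t\|_{L^1}=(\pi t)^{-1/2}$, we have $\|\partial_jE_\lambda\|_{L^1}\le\lambda^{-1/2}$. If $D$ and $\Delta D$ are bounded, writing $\nabla D=\nabla E_\lambda*(\lambda D-\Delta D)$ and optimizing over $\lambda>0$ gives Landau's inequality

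$$[\nabla D]_\infty^2\le4\|D\|_\infty\|\Delta D\|_\infty. \tag{6}$$

**(b)** Suppose that $D$ is $C^1$, with continuous distributional Laplacian, near a local maximum point. Then $\nabla D=0$ and $\Delta D\le0$ at that point. Indeed, if $\Delta D>0$ there, the means of $D$ over small spheres about the point would strictly increase with the radius.

### Proof of Theorem 2

**Step 1: a solution in $C_0$.** We use the stepwise gradient estimate of Amann and Crandall [1]. Put $L=2\|\ell\|_0+\|f\|_0+\|A\|_0$, and fix a positive integer $n\ge16L\|\ell\|_0/\gamma$. Let $T$ truncate each coordinate to $[-3^n,3^n]$, and set

$$H_k(p)=H(Tp)-(1-k/n)\ell,\qquad 0\le k\le n.$$

All the functions $|H_k(p)|$ are dominated by a single function in $C_0$. Since $\nabla E_\gamma\in L^1$, the continuous map $p\mapsto\nabla E_\gamma*H_k(p)$ on $(C_0)^d$ has a range that is bounded, equicontinuous and uniformly small at infinity. The range is therefore relatively compact, and Schauder's theorem gives a fixed point $p_k$. We take $p_0=0$. The function $V_k=E_\gamma*H_k(p_k)\in C_0\cap C^1$ satisfies

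$$\nabla V_k=p_k,\qquad(\gamma-\Delta)V_k=H_k(\nabla V_k).$$

At an extremum of $V_{k+1}-V_k$ the two gradients agree, so $(\gamma-\Delta)(V_{k+1}-V_k)=\ell/n$ there. By (b),

$$\|V_{k+1}-V_k\|_\infty\le\frac{\|\ell\|_0}{n\gamma},\qquad\text{and hence}\qquad\gamma\|V_k\|_\infty\le\|\ell\|_0 .$$

With $b_k=1+[p_k]_\infty$, the equation gives $\|\Delta V_k\|_\infty\le Lb_k^2$. By (6),

$$(b_{k+1}-b_k)^2\le\frac{4L\|\ell\|_0}{n\gamma}\,(b_k^2+b_{k+1}^2)\le\tfrac14(b_k+b_{k+1})^2 .$$

Thus $b_{k+1}\le3b_k$, and $b_n\le3^n$. The truncation is inactive for $p_n$, so $V=V_n$ solves $(\gamma-\Delta)V=H(\nabla V)$.

**Step 2: $V\in\mathcal B^2+L^2$.** Take a real $\chi\in C_c^\infty$ with $\chi(0)=1$, and put $\chi_\rho=\chi(\cdot/\rho)$. As $\rho\to\infty$, the functions $\hat\chi_\rho$ form an approximate identity. So the coefficients of $(1-\chi_\rho)H$ tend to $0$ in $\mathcal B^0$. For large $\rho$, the contraction of Section 2, with $s=0$ and $r=1$, gives $W\in\mathcal B^2$ such that

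$$(\gamma-\Delta)W=(1-\chi_\rho)H(\nabla W).$$

Let $D=V-W\in C_0$. Both gradients are bounded, so outside a closed ball centered at $0$ we have $|(\gamma-\Delta)D|\le B|\nabla D|$ for some constant $B$. Choose $\delta>0$ with $\delta^2+B\delta\le\gamma$. Let $\phi=ce^{-\delta|x|}$, with $c$ so large that $|D|\le\phi$ on the ball.

A positive maximum of $\pm D-\phi$ would lie outside the ball. At that point, (b) gives $|\nabla D|=\delta\phi$ and $\pm\Delta D\le\Delta\phi\le\delta^2\phi$. Hence $\pm\gamma D\le(\delta^2+B\delta)\phi\le\gamma\phi$, a contradiction. So $|D|\le\phi$ everywhere, and $D\in L^2$.

**Step 3: $\nabla V\in\mathcal B^0$.** Put $p=\nabla V$, $b=[p]_\infty+1$ and $r=b+1$. Since $p=\nabla E_\gamma*H(p)$, the field $p$ is a fixed point of

$$\Phi(q)=v+J_t*H(q),\qquad\text{where}\quad v=\eta_t*p,\quad J_t=\nabla E_\gamma-\eta_t*\nabla E_\gamma .$$

As $t\to0$, we have $\|J_t\|_{L^1}\to0$. Fix $t>0$ such that

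$$\|J_t\|_{L^1}\big(\|\ell\|_0+\|f\|_0\,r+2\|A\|_0\,r^2\big)\le\tfrac12 .$$

Clearly $[v]_\infty<b$. Moreover, $v=\eta_t*\nabla W+\nabla\eta_t*D$ lies in $\mathcal B^0$, because the Fourier transform of the last term is a product of two $L^2$ functions. Take $N$ from the Lemma.

Both $N$ and the supremum norm are submultiplicative and bounded by $\|\cdot\|_0$. So (5) holds for each of them, with the coefficients still measured in $\|\cdot\|_0$. Both are translation invariant, and translation is continuous in $\mathcal B^0$ and in $C_0$. By Minkowski's integral inequality, convolution with $J_t$ has operator norm at most $\|J_t\|_{L^1}$ for each. Therefore $\Phi$ is a contraction of each of the two balls

$$\{q\in(\mathcal B^0)^d:[q]_N\le r\}\ \subset\ \{q\in(C_0)^d:[q]_\infty\le r\},$$

in its own norm. The smaller ball contains a fixed point, and $p$ is the only fixed point in the larger one. Hence $p\in\mathcal B^0$.

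**Step 4: regularity.** If $p\in\mathcal B^{s'}$ with $0\le s'\le s$, then $V=GH(p)\in\mathcal B^{s'+2}$, so $p\in\mathcal B^{s'+1}$. After finitely many steps we obtain $V\in\mathcal B^{s+2}$ and $U(p)\in\mathcal B^s$. The pair $(U(p),V)$ is an optimal solution. ∎
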